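# Efficient graph alignment in sparse inhomogeneous models via Fisher volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study efficient graph alignment in sparse random graphs whose vertices have hidden positions in an $r$-dimensional space. Let $\lambda$ be the degree scale, a large constant, and let $s$ be the edge correlation. For identifiable kernels with $r\le3$, we prove that local algorithms have a sharp threshold at
$$s^2\,(\lambda/8\pi)^{r/2}\,\mathrm{Vol}=1/e,$$
where $\mathrm{Vol}$ is the volume of the latent space in its Fisher metric. Above the threshold, most vertices can be matched without seeds in time $n^{2+o(1)}$. Otter's constant, which governs the Erdős–Rényi case, is thus replaced by a threshold on $s$ of order $\lambda^{-r/4}$. For $r=4$ our algorithm comes within a constant factor of the information-theoretic threshold, and for $r\ge5$ it attains that threshold asymptotically. Applications include Chung–Lu graphs and random dot product graphs.

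## 1. Introduction

The **graph alignment problem** asks for the hidden correspondence between the vertices of two correlated unlabelled graphs. Vassaux [16] recently determined when a positive fraction of it can be recovered in a wide class of sparse inhomogeneous models, using an estimator which searches through all permutations. Here we ask how much correlation an efficient algorithm needs in such models.

### 1.1 Distinguishable positions

Consider two Erdős–Rényi graphs with large constant mean degree $\lambda$ and correlation $s$. Partial alignment is possible once $s>1/\lambda$. Known efficient algorithms need $s^2$ to exceed **Otter's constant** $0.338\ldots$, however large $\lambda$ is.

The first threshold keeps its form under inhomogeneity: it is the point where the intersection graph acquires a giant component. We show that the second one changes in order of magnitude.

Suppose that edge probabilities depend smoothly on hidden positions. Each graph then reveals the position of a vertex up to an error of order $\lambda^{-1/2}$. This is a bounded amount of information per vertex, far too little to identify it. However, it divides the vertices into about
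$$N_\lambda=(\lambda/8\pi)^{r/2}\,\mathrm{Vol}$$
distinguishable classes, and this information compounds along the neighbourhood of a vertex. We prove that it compounds without bound when $es^2N_\lambda>1$, provided that $r\le 3$. The two thresholds have the same order when $N_\lambda\asymp\lambda^2$, which makes four the critical dimension.

### 1.2 Relation to previous work

Ganassali, Massoulié and Lelarge [9] reduced sparse Erdős–Rényi alignment to a testing problem on trees, and conjectured that polynomial-time alignment is impossible whenever that problem is. Following [14], the role of Otter's constant was established by Ganassali, Massoulié and Semerjian [10] and by Mao, Wu, Xu and Yu [13]. See [5] for a recent faster algorithm and [6, 12] for low-degree evidence of hardness.

Less is known for inhomogeneous graphs. Block models can be aligned efficiently above Otter's threshold [3], and community structure allows correlation to be detected somewhat below it [4]. Degree profiles [8] extend to general inhomogeneous graphs of growing degree when $s\to1$ [7]. Power-law graphs have been treated with seeds [17], and spherical geometric graphs are studied in [11]. We know of no earlier sharp algorithmic threshold for the models below.

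The closest work is [10], from which we borrow the use of Charlier polynomials and of a fourth-moment amplification step. The passage from trees to graphs adapts the three-branch test of [9]. Reading a Fisher volume as a number of distinguishable distributions is classical [1], as are Le Cam's discretisation and local Gaussian approximations [15]. The new part is the analysis of the regime in which $s\to0$ while the number of classes diverges and the positions stay hidden.

### Organisation

Sections 2 and 3 present the model and the theorems, and Section 4 gives examples. Section 5 sets up the testing problem on trees. Section 6 explains the threshold and constructs position estimates. The theorems are proved in Sections 7 and 8, with three auxiliary proofs deferred to the appendices.

### Notation

Constants $c,C$ depend only on the kernel, on $\varepsilon$ and on their subscripts, unless stated otherwise. We assume $\lambda\ge1$ and put
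$$\delta=\lambda^{-1/2}.$$
For graphs, limits are taken as $n\to\infty$ with $\lambda,s$ fixed. For trees, they are taken as $\lambda\to\infty$. We write $P\psi$ for the expectation of $\psi$ under $P$, and $\Pi_a$ for the law of a Poisson process of intensity $a$.

## 2. The model

**Definition 1.** A **kernel of dimension** $r\ge1$ consists of a compact box $\Omega\subset\mathbb R^r$ with non-empty interior, a continuous positive probability density $\nu$ on $\Omega$, and a symmetric $C^1$ function $\kappa:\Omega^2\to[\kappa_-,\kappa_+]$, where $\kappa_->0$. Set
$$Tg(x)=\int\kappa(x,y)g(y)\nu(y)\,dy,\qquad w_j=T^j\mathbf 1 .$$
The kernel is **identifiable** if, for some $d_0$ and $c>0$, the map $w=(w_1,\dots,w_{d_0})$ satisfies
$$|w(x)-w(x')|\ge c|x-x'|\qquad(x,x'\in\Omega).\tag{1}$$

Condition (1) says that a position is determined by the expected numbers of short walks starting from it. We fix an identifiable kernel throughout.

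**Definition 2.** Let $s\in(0,1]$. Draw independent positions $(x_v)_{v\in[n]}$ from $\nu$. The mother graph $G^\uparrow$ contains each edge $\{u,v\}$ independently with probability
$$\min\Big(1,\frac{\lambda\kappa(x_u,x_v)}{sn}\Big).$$
Two subgraphs $K_1,K_2$ are formed independently, each keeping every edge with probability $s$. We observe $G=(\sigma^*)^{-1}(K_1)$ and $H=K_2$, where $\sigma^*$ is a uniform permutation. The positions are not observed. A pair $(u,u')$ is **true** if $u'=\sigma^*(u)$, and **false** otherwise.

This is a weakly inhomogeneous system in the sense of [16]. By [2], the intersection $K_1\cap K_2$ has a giant component exactly when $s$ exceeds
$$s_{\rm IT}=\frac1{\lambda\|T\|},$$
where the norm is taken on $L^2(\nu)$. Partial alignment is possible above this value and impossible below it [16, Corollary 2 and Theorem 3]. We use this only to interpret our results.

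## 3. Main results

**Definition 3.** The **Fisher matrix** and the **Fisher volume** of the kernel are
$$F(x)=\int\frac{\nabla_x\kappa(x,y)\,\nabla_x\kappa(x,y)^{\top}}{\kappa(x,y)}\,\nu(y)\,dy,\qquad \mathrm{Vol}=\int_\Omega\sqrt{\det F(x)}\,dx .$$
We set
$$N_\lambda=(\lambda/8\pi)^{r/2}\,\mathrm{Vol},\qquad s_{\rm loc}=(eN_\lambda)^{-1/2}.$$

The matrix $F(x)$ is positive definite. Indeed, a null vector of $F(x)$ would be a null vector of the derivative of $w$ at $x$, contrary to (1).

### 3.1 Efficient graph alignment

**Theorem 1.** *For every $\varepsilon\in(0,1)$ there are $\lambda_0,C_0,c>0$ with the following property. Suppose that $\lambda\ge\lambda_0$ and that one of these conditions holds:*

- *$r\le3$ and $s\ge(1+\varepsilon)s_{\rm loc}$;*
- *$r=4$ and $s\ge C_0/\lambda$;*
- *$r\ge5$ and $s\ge(1+\varepsilon)s_{\rm IT}$.*

*Then an algorithm running in time $n^{2+o(1)}$ outputs a list which, with high probability, contains at least $(\beta-o(1))n$ true pairs and at most $n^{o(1)}$ false pairs. Here $\beta=\mathbb P(\mathrm{Poi}(c\lambda s)\ge3)$.*

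Removing conflicting pairs and completing arbitrarily gives a permutation with overlap at least $\beta-o(1)$ with $\sigma^*$. When $r\le3$, we have $\beta\to1$ as $\lambda\to\infty$. The algorithm depends on the model through a finite table whose size does not depend on $n$.

### 3.2 Sharpness and failure of local rules

**Definition 4.** A **local rule** of radius $d$ decides whether to list $(u,u')$ from the rooted isomorphism types of the radius-$d$ balls around $u$ in $G$ and around $u'$ in $H$. Its running time is unrestricted.

The algorithm of Theorem 1 is a local rule of radius $O(\log\log n)$. In the converse we also allow side information. Cut each side of $\Omega$ into $\lceil\lambda^{1/4}\rceil$ equal parts, and call the cell containing $x_v$ the **colour** of $v$.

**Theorem 2.** *For every $\varepsilon\in(0,1)$ there is $\lambda_0$ with the following property. Suppose that $\lambda\ge\lambda_0$ and $s\le(1-\varepsilon)s_{\rm loc}$. If a local rule of radius $o(\log n)$ lists on average $a_nn$ true pairs and $b_nn^2$ false pairs, then*
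$$b_n\ge s^2a_n^2-o(1).$$
*This remains true if the rule sees the colours in both graphs.*

A local rule which finds a positive fraction of the true pairs must therefore list a positive fraction of all pairs.

**Remark 1.** Theorem 2 is unconditional, but it does not cover all polynomial-time algorithms. That extension would be the analogue of [9, Conjecture 1]. We also leave open the sharp constant for $r=4$, and kernels with symmetries, for which (1) fails.

## 4. Some consequences of our results

**Corollary 1 (Chung–Lu graphs).** *Let $\nu$ have mean one on $\Omega=[a,b]\subset(0,\infty)$, and let $\kappa(x,y)=xy$. The expected degrees in each observed graph then range from $d_{\min}=\lambda a$ to $d_{\max}=\lambda b$. Theorems 1 and 2 hold with*
$$s_{\rm loc}^2=\frac{\sqrt{2\pi}}{e\,\big(\sqrt{d_{\max}}-\sqrt{d_{\min}}\big)} .$$

*Proof.* We have $w_1(x)=x$ and $F(x)=1/x$, so $\mathrm{Vol}=2(\sqrt b-\sqrt a)$. ∎

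The asymptotic threshold depends on the weight law only through its support. However narrow that support is, every fixed $s>0$ permits efficient alignment once $\lambda$ is large.

**Corollary 2 (Random dot product graphs).** *Let $\Omega\subset(0,\infty)^r$ and $\kappa(x,y)=\langle x,y\rangle$. Suppose that the coordinates of $X\sim\nu$ are independent with distinct variances. Then Theorems 1 and 2 apply. In particular, for $r\ge5$ and large $\lambda$, partial alignment takes polynomial time whenever $s\ge(1+\varepsilon)s_{\rm IT}$.*

*Proof.* Let $m=\mathbb EX$ and let $D$ be the covariance matrix of $X$. Then $w_j(x)=\langle x,(D+mm^\top)^{j-1}m\rangle$. The first $r$ of these vectors have the same span as $m,Dm,\dots,D^{r-1}m$. By the Vandermonde determinant this span is $\mathbb R^r$, which gives (1). ∎

## 5. Tests on trees

**Definition 5.** Let $\mathcal X$ be countable. A **Poisson pair** $(\xi,\xi')$ with intensities $\alpha,\alpha'$ and shared intensity $\Gamma$ is obtained as follows. Sample a Poisson process of intensity $\Gamma$ on $\mathcal X^2$, and give the first coordinates to $\xi$ and the second to $\xi'$. Then add independent private Poisson points to bring the two intensities up to $\alpha,\alpha'$.

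For bounded $\psi$, the statistic $Z=\sum_{\tau,\tau'}\psi(\tau,\tau')(\xi-\alpha)(\tau)(\xi'-\alpha')(\tau')$ satisfies
$$\mathbb EZ=\sum\psi\,\Gamma,\qquad \operatorname{Var}Z\le2\sum\psi^2\,\alpha\otimes\alpha'+\sum\psi^2\,\Gamma.\tag{2}$$
To see this, expand $Z$ as a quadratic form in the independent centred counts of shared and private points. The square of a centred $\mathrm{Poi}(a)$ variable has variance $2a^2+a$.

Let $\mathcal X_d$ be the set of finite unlabelled rooted trees of depth at most $d$. We identify a tree in $\mathcal X_{d+1}$ with the counting measure of the subtrees below its root. For a root at position $x$, define recursively a law $\mu_x$ on trees and a law $P_x$ on pairs of trees. They are trivial at depth zero. Given them at depth $d$, put
$$m_x=\int\kappa(x,y)\,\mu_y\,\nu(y)\,dy,\qquad M_x=\int\kappa(x,y)\,P_y\,\nu(y)\,dy.$$
At depth $d+1$, let $\mu_x=\Pi_{\lambda m_x}$, and let $P_x$ be the Poisson pair with intensities $\lambda m_x,\lambda m_x$ and shared intensity $\lambda sM_x$. We omit the depth from the notation, and set
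$$\mu=\int\mu_x\,\nu(x)\,dx,\qquad P=\int P_x\,\nu(x)\,dx,\qquad Q=\mu\otimes\mu .$$

For $d=o(\log n)$, the balls around a true pair have law $P$ and those around a false pair have law $Q$, up to $o(1)$ in total variation. This is the usual branching approximation, and we recall the argument in Appendix A.

If $Y\sim\nu$ and $\tau\sim\mu_Y$, then
$$k_x(\tau):=\frac{m_x(\tau)}{\mu(\tau)}=\mathbb E[\kappa(x,Y)\mid\tau].\tag{3}$$
Thus $k_x\in[\kappa_-,\kappa_+]$. Its gradient in $x$ is bounded and continuous, uniformly in $\tau,d,\lambda$. We write $\ell_x=\nabla_x\log k_x$.

A **test** is a set $S\subseteq\mathcal X_d^2$, and its **error** is $Q(S)$. Let $\mathsf A_jS\subseteq\mathcal X_{d+1}^2$ be the event that $j$ distinct children of the first root can be paired with $j$ distinct children of the second, so that each pair of subtrees lies in $S$. Factorial moments and the count of shared children give, respectively,
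$$(\mu_x\otimes\mu_{x'})(\mathsf A_jS)\le\big(\lambda^2\kappa_+^2Q(S)\big)^j,\qquad P_x(\mathsf A_jS)\ge\mathbb P\big(\mathrm{Poi}(\lambda sM_x(S))\ge j\big).\tag{4}$$

Let $\rho$ be the continuous positive eigenfunction of $T$ with eigenvalue $\|T\|$ and maximum one. Fix $c_*\in(0,1/2]$ such that $1-e^{-(1+\varepsilon)y}\ge(1+\varepsilon/2)y$ on $[0,c_*]$. If $s\ge(1+\varepsilon)s_{\rm IT}$ and $c\le c_*$, then (4) gives
$$P_x(S)\ge c\rho(x)\ \text{ for all }x\quad\Longrightarrow\quad P_x(\mathsf A_1S)\ge(1+\varepsilon/2)\,c\rho(x)\ \text{ for all }x.\tag{5}$$
Call $S$ **strong** if $P_x(S)\ge c_*\rho(x)$ for all $x$.

**Proposition 1.** *Fix $\lambda$ and $s\ge(1+\varepsilon)s_{\rm IT}$. If there are strong tests with arbitrarily small error, then the conclusion of Theorem 1 holds with $c=\frac12c_*\|T\|\min\rho$.*

The proof is in Appendix A.

## 6. Fisher volume

### 6.1 Motivating the threshold

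Let $\gamma_x$ be the density of $\mathcal N(0,2F(x)^{-1})$. A Gaussian integral gives
$$\mathcal V:=\int_\Omega\int_{\mathbb R^r}\gamma_x(h)^2\,dh\,dx=\delta^rN_\lambda.\tag{6}$$

The rest of this subsection is heuristic. The best position estimates from two correlated trees differ by $\delta h$, where $h$ has density $\gamma_x$. By (6), their likelihood ratio against independence has second moment $N_\lambda$.

Suppose that the full likelihood ratio at depth $d$ has second moment $t/s^2$. Comparing the children of two roots then gives a Gaussian statistic with squared signal-to-noise ratio $t$, which contributes a further factor $e^t$. We obtain the recursion
$$t\longmapsto s^2N_\lambda\,e^t,$$
which diverges exactly when $s^2N_\lambda>1/e$. Sections 7 and 8 prove the two matching bounds behind this recursion.

### 6.2 Locating the root

Let $\Lambda$ be a maximal $\delta$-separated subset of $\Omega$. Then $|\Lambda|\le C\delta^{-r}$, and every point of $\Omega$ is within $\delta$ of $\Lambda$.

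**Lemma 1.** *For $d\ge d_0$ there is a map $\hat x:\mathcal X_d\to\Lambda$ such that, for all $x,z\in\Omega$ and $R\ge1$,*
$$\mu_x(|\hat x-x|\ge R\delta)\le CR^{-r-1},\qquad \mu(|\hat x-z|\le R\delta)\le C_R\,\delta^r.$$

*Proof.* Let $\hat w_j$ be $\lambda^{-j}$ times the size of generation $j$. Under $\mu_x$ it has mean $w_j(x)$. It is compound Poisson, with $p$-th cumulant $\lambda^{1-p}\sum m_x\hat w_{j-1}^{\,p}$. By induction on $j\le d_0$, every moment of $\hat w_j$ and of $(\hat w_j-w_j(x))/\delta$ is bounded uniformly in $x$ and $\lambda$.

Let $\hat x$ minimise $|\hat w-w(z)|$ over $z\in\Lambda$. By (1), $c|\hat x-x|\le2|\hat w-w(x)|+C\delta$. Markov's inequality gives the first bound, and integrating it over $x$ gives the second. ∎

In particular $\hat x(\tau)-Y\to0$ in probability. By (3), $k_x(\tau)-\kappa(x,Y)$ and its gradient in $x$ then tend to zero in probability, uniformly in $x$. Hence, uniformly in $x$,
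$$\sum_\tau m_x(\tau)\,\ell_x(\tau)\ell_x(\tau)^\top\longrightarrow F(x).\tag{7}$$

Call a test or a function on $\mathcal X_d^2$ **$R$-narrow** if it is supported on $\{|\hat x(\tau)-\hat x(\tau')|\le R\delta\}$. The next lemma combines tests designed for known root positions, and gains a factor $\delta^r$ in the error.

**Lemma 2.** *For every $\eta>0$ there are $R_\eta,C_\eta$ with the following property. Given tests $(S_z)_{z\in\Lambda}$ of a common depth $d\ge d_0$, there is an $R_\eta$-narrow test $S$ such that*
$$Q(S)\le C_\eta\delta^r\max_z(\mu_z\otimes\mu_z)(S_z),\qquad P_x(S)\ge P_x(S_z)-\eta\ \text{ whenever }|x-z|\le\delta.$$

*Proof.* For constants $R,A$, set
$$E_z=\{\tau:\ |\hat x(\tau)-z|\le R\delta,\ \ \mu(\tau)\le A\delta^r\mu_z(\tau)\},\qquad S=\bigcup_z\big(S_z\cap E_z^2\big).$$
This test is $2R$-narrow. The error bound follows from $|\Lambda|\le C\delta^{-r}$.

It remains to ensure that $\mu_x(E_z^c)\le\eta/2$ when $|x-z|\le\delta$. By Lemma 1, for large $R$ the first condition in $E_z$ fails with probability at most $\eta/4$. Let $D$ be the event that only the second fails. Lemma 1 gives $\mu_z(D)\le\mu(D)/(A\delta^r)\le C_R/A$. Moreover,
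$$\sum\frac{\mu_x^2}{\mu_z}=\exp\Big(\lambda\sum\frac{(m_x-m_z)^2}{m_z}\Big)\le C.$$
By Cauchy–Schwarz, $\mu_x(D)\le\eta/4$ for large $A$. ∎

## 7. Proof of Theorem 1

All three conditions imply $s\ge(1+\varepsilon)s_{\rm IT}$ when $\lambda_0$ and $C_0$ are large. By Proposition 1, it suffices to construct strong tests with arbitrarily small error.

### 7.1 The case $r\ge5$

The test $\mathcal X_{d_0}^2$ is strong. Given any strong test $S$, apply Lemma 2 with $S_z=\mathsf A_1S$ and $\eta=\frac\varepsilon2c_*\min\rho$. The resulting test is strong by (5). By (4), its error is at most $C\lambda^{2-r/2}Q(S)$, which is at most $Q(S)/2$ for large $\lambda$. Iterating proves this case.

### 7.2 Amplification, and the case $r=4$

For $\psi:\mathcal X_d^2\to[0,1]$, define
$$t(\psi)=\frac{s^2(P\psi)^2}{Q\psi^2}.$$

**Lemma 3.** *For every $q_0>0$ there is $t_0$ with the following property. Suppose that $s^2\ge q_0\delta^r$, and that some $\psi$ of depth $d\ge d_0$ satisfies $t(\psi)\ge t_0$ and $\lambda sP\psi\ge t_0$. Then there are strong tests with arbitrarily small error.*

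*Proof.* Constants in this proof may depend on $q_0$. For $(\xi,\xi')\in\mathcal X_{d+1}^2$, put
$$Z_z[\psi]=\sum_{\tau,\tau'}\psi(\tau,\tau')\,(\xi-\lambda m_z)(\tau)\,(\xi'-\lambda m_z)(\tau'),\qquad\theta=\tfrac12\kappa_-\lambda sP\psi .$$
Let $S[\psi]$ be the test given by Lemma 2 for $S_z=\{Z_z[\psi]\ge\theta\}$ and $\eta=1/4$.

*Power.* Let $|x-z|\le\delta$, so that $\lambda|m_x-m_z|\le C\sqrt\lambda\,\mu$. Then $Z_z[\psi]-Z_x[\psi]$ consists of two centred linear statistics and a constant. By Cauchy–Schwarz, each has second moment at most $C\lambda^2Q\psi^2$ under $P_x$. Together with (2), this gives
$$P_x\Big[\big(Z_z[\psi]-\lambda s\textstyle\sum\psi M_x\big)^2\Big]\le C\big(\lambda^2Q\psi^2+\lambda sP\psi\big).$$
Since $\lambda s\sum\psi M_x\ge2\theta$, Chebyshev's inequality yields, for every $x$,
$$P_x(S[\psi])\ge\frac34-\frac C{t(\psi)}-\frac C{\lambda sP\psi}.\tag{8}$$

*Error in general.* Under $\mu_z\otimes\mu_z$, the statistic $Z_z[\psi]$ is centred with variance at most $C\lambda^2Q\psi^2$. Hence
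$$Q(S[\psi])\le\frac{C\delta^r}{t(\psi)}\le\frac{Cs^2}{t(\psi)}.\tag{9}$$

*Error for narrow tests.* Now let $\psi=\mathbf 1_S$, where $S$ is $R_{1/4}$-narrow and $P(S)\ge1/2$. Put $a=\lambda m_z$, and let $A=(a\otimes a)(S)\le C\lambda^2Q(S)$. By Lemma 1, each row and column of $S$ has $a$-mass at most $B=C\lambda\delta^r$.

Work under $\mu_z\otimes\mu_z$, and write $g(\tau)=\sum_{\tau'}\psi(\tau,\tau')(\xi'-a)(\tau')$. Given $\xi'$, the fourth moment of $Z_z[\psi]$ is $3(\sum ag^2)^2+\sum ag^4$. If rows $\tau_1,\tau_2$ have masses $n_1,n_2$ and their intersection has mass $n_{12}$, then
$$\mathbb E[g(\tau_1)^2g(\tau_2)^2]=n_1n_2+2n_{12}^2+n_{12}\le3n_1n_2+n_{12}.$$
Summing gives $\mathbb EZ_z[\psi]^4\le9A^2+6AB+A$. As $\theta\ge c\lambda s$ and $\delta^r\le s^2/q_0$, we obtain
$$Q(S[\psi])\le C\,Q(S)\Big(\frac{Q(S)}{s^2}+\frac1\lambda+\frac1{(\lambda s)^2}\Big).\tag{10}$$

*Iteration.* Fix a small constant $c_1$. Consider the $R_{1/4}$-narrow tests with $\inf_xP_x(S)\ge1/2$ and $Q(S)\le c_1s^2$, all of which are strong. For large $t_0$, (8) and (9) produce one such test from the given $\psi$. Since $\lambda\ge\lambda s\ge t_0$, (8) and (10) turn each such test into another with at most half its error. ∎

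Let $\psi_0$ be the indicator of $\{|\hat x(\tau)-\hat x(\tau')|\le R\delta\}$ at depth $d_0$. For a large constant $R$, Lemma 1 gives
$$P\psi_0\ge\tfrac12,\qquad |\Lambda|^{-1}\le Q\psi_0\le C\delta^r,\qquad t(\psi_0)\ge cs^2\delta^{-r}.\tag{11}$$
The lower bound on $Q\psi_0$ is Cauchy–Schwarz applied to the law of $\hat x$.

When $r=4$ we have $s^2\delta^{-r}=(\lambda s)^2$. Lemma 3 with $q_0=1$ therefore settles this case for large $C_0$.

### 7.3 The case $r\le3$

Take $q_0=1/(e\mathcal V)$, so that $s_{\rm loc}^2=q_0\delta^r$, and let $t_0$ be given by Lemma 3. Suppose that the required tests fail to exist along a sequence with $\lambda\to\infty$ and $s\ge(1+\varepsilon)s_{\rm loc}$. Since $r\le3$, we have $\lambda s\to\infty$.

Pass to a subsequence on which $s^2N_\lambda\to q\in(1/e,\infty]$. If $q=\infty$, then (11) and Lemma 3 give a contradiction. So assume $q<\infty$, in which case $s^2\asymp\delta^r$.

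Call a sequence of $[0,1]$-valued functions $\psi$ **regular with value** $t$ if:

- it has a fixed depth $d\ge d_0$, and is $R$-narrow for a fixed $R$;
- $P\psi$ and $\delta^{-r}Q\psi^2$ are bounded away from zero;
- $t(\psi)\to t$.

The first two conditions imply $t(\psi)\asymp1$, so the third holds along a subsequence. In particular, we may assume that $\psi_0$ is regular with a positive value.

For regular $\psi$, put $\sigma^2=Q\psi^2$ and $\psi_z(\tau,\tau')=\psi(\tau,\tau')/\sqrt{k_z(\tau)k_z(\tau')}$. Define two statistics at depth $d+1$:
$$W_z=\delta\,F(z)^{-1}\sum_\tau\ell_z(\tau)\,(\xi-\xi')(\tau),\qquad U_z=\frac{Z_z[\psi_z]}{\lambda\sigma}.$$
The first compares the positions of the roots, and the second looks for shared children. Write $\hat x=\hat x(\xi)$ and $\hat x'=\hat x(\xi')$.

**Lemma 4.** *Let $\psi$ be regular with value $t$. Fix $x$ in the interior of $\Omega$, and $h\in\mathbb R^r$. Then $(W_{\hat x},U_{\hat x})$ converges in law to*

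- *$\mathcal N(-h,2F(x)^{-1})\otimes\mathcal N(0,1)$ under $\mu_x\otimes\mu_{x+\delta h}$;*
- *$\mathcal N(0,2F(x)^{-1})\otimes\mathcal N(\sqrt t,1)$ under $P_x$.*

The proof is in Appendix B.

Let $\varphi(x,\cdot)=c_2\gamma_x/\nu(x)$, with $c_2>0$ chosen so that $\varphi\le1$. Let $\omega(y)=\min(1,e^{\sqrt t\,y}/A)$ for a large constant $A$. Define
$$\psi'=\mathbf 1\{|\hat x-\hat x'|\le R'\delta\}\;\varphi(\hat x,W_{\hat x})\;\omega(U_{\hat x}).$$
Below, $N$ denotes a standard Gaussian variable. Lemmas 1 and 4, together with (6), give
$$\liminf P\psi'\ge c_2\mathcal V\,\mathbb E\omega(N+\sqrt t)-C/R'.$$

Extending $\nu$ by zero outside $\Omega$, we also have
$$\delta^{-r}Q\psi'^2=\iint\nu(x)\,\nu(x+\delta h)\,(\mu_x\otimes\mu_{x+\delta h})\psi'^2\;dh\,dx.$$
By Lemma 1, the integrand is at most $C_{R'}(1+|h|)^{-r-1}$. Apply the reverse Fatou lemma, drop the indicator, and use Lemma 4. This gives
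$$\limsup\delta^{-r}Q\psi'^2\le c_2^2\mathcal V\,\mathbb E[\omega(N)^2].$$

For $|h|\le1$, the indicator changes the integrand by at most $C/R'$. Fatou's lemma on this range shows that $\liminf\delta^{-r}Q\psi'^2>0$ when $R'$ is large. Hence $\psi'$ is regular along a subsequence.

Recall that $s^2\delta^{-r}\mathcal V\to q$. As $R'\to\infty$, our lower bound on the value of $\psi'$ tends to
$$q\,\frac{\big(\mathbb E\omega(N+\sqrt t)\big)^2}{\mathbb E[\omega(N)^2]},$$
and as $A\to\infty$ this tends to $q\,e^{3t}/e^{2t}=qe^t\ge(qe)\,t$.

Since $qe>1$, each step can multiply the value by a fixed factor greater than one. After finitely many steps we have a regular sequence with value greater than $t_0$. It also satisfies $\lambda sP\psi\to\infty$, so Lemma 3 gives a contradiction. This proves Theorem 1. ∎

## 8. Proof of Theorem 2

In this section every vertex of a tree carries its colour, and we keep the notation of Section 5. The colour determines the position up to $o(1)$, so (7) now holds uniformly over all depths $d\ge0$. Set
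$$\Phi_d=\sum_{\mathcal X_d^2}\frac{P^2}{Q}.$$

**Proposition 2.** *If $s\le s_{\rm loc}$ and $s^2\Phi_d\le1$, then $\Phi_{d+1}\le(e+o(1))N_\lambda$, uniformly in $s$ and $d$.*

We first deduce the theorem. The quantity $\Phi_0$ is the number of cells, which is $o(N_\lambda)$. If $s\le(1-\varepsilon)s_{\rm loc}$ and $\lambda$ is large, induction therefore gives $s^2\Phi_d\le1$ for every $d$. By Cauchy–Schwarz, every test satisfies
$$s^2P(S)^2\le Q(S).$$
Theorem 2 follows from the branching approximation.

To prove Proposition 2, fix an arbitrary sequence $(\lambda,s,d)$ satisfying its hypotheses, with $\lambda\to\infty$. The laws $\mu_y,P_y$ are now at depth $d+1$, and the intensities $m_y,M_y$ at depth $d$. We use the following estimate, proved in Appendix C.

**Lemma 5.** *Let $y,y'$ lie in the same cell. For an intensity $a$ on $\mathcal X_d$, put*
$$D(a)=\sum\frac{(\lambda m_y-a)(\lambda m_{y'}-a)}a,\qquad V(a)=\sum\frac{(\lambda m_y-a)^2+(\lambda m_{y'}-a)^2}a .$$
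*If $a/(\lambda m_y)$ and $a'/(\lambda m_y)$ tend to one uniformly, then*
$$\log\sum\frac{P_yP_{y'}}{\Pi_a\otimes\Pi_{a'}}=\chi+D(a)+D(a')+o\big(1+V(a)+V(a')\big).$$
*Here $\chi\le1+o(1)$ does not depend on $a,a'$, and the errors are uniform in $y,y'$.*

For $y$ in a cell $\mathcal C$, let $\tilde\mu=\delta^{-r}\int_{\mathcal C}\mu_z\,dz$. With $y'=y+\delta h$, define
$$J(y,h)=\sum_{\xi,\xi'}\frac{P_y(\xi,\xi')P_{y'}(\xi,\xi')}{\tilde\mu(\xi)\tilde\mu(\xi')}$$
if $y'\in\mathcal C$, and $J(y,h)=0$ otherwise. The density $\nu$ is constant on each cell up to a factor $1+o(1)$. Expanding $P^2$ therefore gives
$$\Phi_{d+1}=(1+o(1))\,\delta^{-r}\iint J(y,h)\,dh\,dy.\tag{12}$$

**Step 1: domination.** Choose a cube of side $\delta$ inside $\mathcal C$ which contains the midpoint of $y$ and $y'$. By Jensen's inequality, $1/\tilde\mu$ is at most the average of $1/\mu_z$ over this cube.

For $z$ in the cube, $y-z=-\delta h/2+O(\delta)$ and $y'-z=\delta h/2+O(\delta)$. A first-order expansion of (3), together with (7), gives
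$$D(\lambda m_z)=-\tfrac14h^\top F(y)h+O(1+|h|)+o(|h|^2),\qquad V(\lambda m_z)=O(1+|h|^2).$$
Since $F$ is uniformly positive definite, Lemma 5 yields, for large $\lambda$,
$$J(y,h)\le Ce^{-c|h|^2}.\tag{13}$$
The points within $\lambda^{-1/3}$ of a cell boundary have total volume $o(1)$. By (13), we may discard them from (12).

**Step 2: a tilted law.** Fix $y$ and $h$, and consider those $\lambda$ for which $y$ is not discarded. Write $F=F(y)$ and $\ell=\ell_y$. By Lemma 5 with $a=a'=\lambda m_y$, the measure $P_yP_{y'}/(\mu_y\otimes\mu_y)$ has total mass $e^{\chi+o(1)}\le e+o(1)$. Let $\tilde P$ be its normalisation.

For uniformly bounded $f$ on $\mathcal X_d$, put $X_f=\delta\sum f\,(\xi-\lambda m_y)$, and define $X'_f$ from $\xi'$ in the same way. Take $a=\lambda m_ye^{-\delta f}$. With inner products in $L^2(m_y)$, Taylor expansion gives
$$\frac{\mu_y}{\Pi_a}=\exp\big(X_f+\tfrac12\|f\|^2+o(1)\big),\qquad D(a)=\langle f,f+h\cdot\ell\rangle+o(1),\qquad V(a)=O(1).$$
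Lemma 5 then implies, uniformly over bounded $f,f'$,
$$\log\tilde P\,e^{X_f+X'_{f'}}=\tfrac12\|f\|^2+\tfrac12\|f'\|^2+\langle f+f',h\cdot\ell\rangle+o(1).\tag{14}$$

By (7), the vectors $\Delta=X_\ell$ and $\Delta'=X'_\ell$ converge under $\tilde P$ to independent $\mathcal N(Fh,F)$ variables. Also, $X_f\to0$ in probability whenever $\|f\|_\infty\to0$.

**Step 3: the limit of $J$.** Let $L_g=\mu_{y+\delta g}/\mu_y$. Then
$$\mathcal L:=\frac{\tilde\mu}{\mu_y}=\int_{y+\delta g\in\mathcal C}L_g\,dg,\qquad J(y,h)\le(e+o(1))\,\tilde P\Big[\frac1{\mathcal L(\xi)\mathcal L(\xi')}\Big].$$
For bounded $g$, we have
$$\log L_g=X_{f_g}-\tfrac12g^\top Fg+o(1),\qquad f_g=\delta^{-1}\log\frac{k_{y+\delta g}}{k_y}=g\cdot\ell+o(1),$$
where the last error is in supremum norm.

Let $p$ be the density of $\mathcal N(0,F^{-1})$, and put
$$L_g^0=e^{g\cdot\Delta-\frac12g^\top Fg}=\frac{p(g-F^{-1}\Delta)}{p(F^{-1}\Delta)}.$$
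By Step 2, $L_g/L_g^0\to1$ in probability for each $g$. For fixed $R$ and large $\lambda$,
$$\mathcal L(\xi)\,p(F^{-1}\Delta)\ge\int_{|g|\le R}\min\Big(1,\frac{L_g}{L_g^0}\Big)\,p(g-F^{-1}\Delta)\,dg .$$
By bounded convergence, replacing the minimum by one changes the integral by $o(1)$ in mean. Since $\Delta$ is tight and $R$ is arbitrary,
$$\frac1{\mathcal L(\xi)}\le p(F^{-1}\Delta)+o_{\tilde P}(1).$$
The same holds for $\xi'$.

Jensen's inequality also gives $1/\mathcal L\le\int_{[0,1]^r}L_g^{-1}\,dg$, which has a bounded fourth moment by (14). The product $1/(\mathcal L(\xi)\mathcal L(\xi'))$ is therefore uniformly integrable. As $F^{-1}\Delta$ converges to $\mathcal N(h,F^{-1})$, we obtain
$$\limsup J(y,h)\le e\,\big((p*p)(h)\big)^2=e\,\gamma_y(h)^2 .$$

By (13), the reverse Fatou lemma applies in (12). With (6), it gives $\Phi_{d+1}\le(e+o(1))N_\lambda$. This proves Proposition 2 and Theorem 2. ∎

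## Appendix A. Proof of Proposition 1

Here $\lambda,s$ are fixed, and constants may depend on them. Our algorithm ignores vertex names, so we may take $\sigma^*=\mathrm{Id}$.

**Comparison with trees.** Let $\tau,\tau'\in\mathcal X_d$ each have at most $n^{1/3}$ vertices, and fix $v\ne v'$. The probability that the radius-$d$ balls of $v$ in $K_1$ and of $v'$ in $K_2$ are disjoint copies of $\tau,\tau'$ is at most
$$(1+o(1))\,\mu(\tau)\mu(\tau').\tag{15}$$
This also holds after deleting two other fixed vertices.

To prove it, call a tree vertex internal if its depth is less than $d$. Then
$$\mu(\tau)=\frac1{|\mathrm{Aut}\,\tau|}\int\prod_{\{i,j\}\in\tau}\lambda\kappa(x_i,x_j)\prod_{i\text{ internal}}e^{-\lambda w_1(x_i)}\prod_i\nu(x_i)\,dx_i .$$
There are at most $n^{|\tau|-1}/|\mathrm{Aut}\,\tau|$ labelled copies of $\tau$ rooted at $v$, where $|\tau|$ counts vertices. Fix disjoint copies of $\tau,\tau'$ and their positions. Each required edge is present with probability $\lambda\kappa/n$.

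Each outside vertex independently avoids the forbidden edges to internal vertices with probability
$$1-\frac\lambda n\sum_{i\text{ internal}}w_1(x_i)+O(n^{-4/3}).$$
Multiplying these probabilities gives (15).

For $d=o(\log n)$, path counting shows that balls around finitely many fixed vertices of $G^\uparrow$ are disjoint trees of size at most $n^{1/3}$, with high probability. Hence (15) gives convergence to $Q$ in total variation. The same count applies to balls in $G^\uparrow$ marked by colours and by membership of edges in $K_1,K_2$. It gives the approximation by $P$ for one true pair, and by $P\otimes P$ for two.

**Reducing the error.** Suppose that $P_x(S)\ge\frac12c_*\rho(x)$ for all $x$. By (4), $P_x(\mathsf A_3S)\ge\beta$. By (5), there is a constant $j$, independent of $S$, such that $\mathsf A_1^j\mathsf A_3S$ is strong. By (4), its error is at most $C\,Q(S)^3$, where we may assume $C\ge2$.

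Take a strong test with error at most $1/C$. Tree sizes are tight uniformly in $x$, so it has a finite subset $S_0$ with $P_x(S_0)\ge\frac12c_*\rho(x)$ for all $x$. This is the table used by the algorithm.

Each application of $\mathsf A_1^j\mathsf A_3$ now replaces the error by at most its square. We thus reach a strong test $S^*$ of depth $d=O(\log\log n)$ with $Q(S^*)\le n^{-5}$.

**The algorithm.** List $(u,u')$ if the two balls of radius $d+1$ are trees with degrees at most $\log n$, and the pair belongs to $\mathsf A_3S^*$. Such balls have $n^{o(1)}$ vertices. Membership is decided from $S_0$ by dynamic programming over pairs of subtrees, so the total time is $n^{2+o(1)}$.

**True pairs.** With high probability, all degrees in $G^\uparrow$ are at most $\log n$. Each true pair is listed with probability at least $\beta-o(1)$, and two such events are asymptotically independent. By Chebyshev's inequality, at least $(\beta-o(1))n$ true pairs are listed.

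**False pairs.** Apply (15) and a union bound over distinct $u,u',v,v'$. With probability $1-O(1/n)$, no such quadruple has the following property: after deleting $u,u'$, the radius-$d$ balls of $v$ in $K_1$ and $v'$ in $K_2$ are disjoint, have size at most $n^{1/3}$, and form a pair in $S^*$.

On this event, suppose that a false pair $(u,u')$ is listed. Its two balls must intersect, so both lie in the ball of radius $3d+3$ around $u$ in $G^\uparrow$.

Suppose that this larger ball is a tree, and consider the path from $u$ to $u'$. At most one of the three selected branches at $u$ starts along this path, and likewise at $u'$. Some selected pair of branches therefore avoids the path. These two branches are disjoint, which we have excluded.

The larger ball thus contains a cycle. The expected number of vertices $u$ with this property is at most
$$\sum_{i\le6d+7}i\,(\lambda\kappa_+/s)^i=n^{o(1)}.$$
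Each has at most $n^{o(1)}$ vertices $u'$ within distance $2d+2$. So at most $n^{o(1)}$ false pairs are listed, with high probability. ∎

## Appendix B. Additional proofs for Theorem 1

*Proof of Lemma 4.* Constants may depend on $h$ and on the regular sequence. Recall that $\sigma^2\asymp s^2\asymp\delta^r$ and $\lambda s\to\infty$. By narrowness and Lemma 1, each row and column of $\psi$ is supported on a set of $\mu$-mass $O(\delta^r)$.

Let $\tilde\xi,\tilde\xi'$ be the counts centred at their actual means, and put
$$U=\frac1{\lambda\sigma}\sum\psi_x\;\tilde\xi\otimes\tilde\xi'.$$

**Removing $\hat x$.** With probability $1-O(1/A)$, the estimate $\hat x$ is one of the boundedly many points of $\Lambda$ within $A\delta$ of $x$. To replace $(W_{\hat x},U_{\hat x})$ by $(W_x,U)$, it therefore suffices to show that $W_z-W_x$ and $U_z-U$ tend to zero in probability for deterministic $z=x+O(\delta)$.

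The first difference has the form $\delta\sum f\,(\xi-\xi')$ with $\|f\|_\infty\to0$. Its mean and variance tend to zero under both laws.

In the second, the centring changes by $O(\sqrt\lambda\,\mu)$. This creates linear terms of variance $O(\delta^{2r}/\sigma^2)$ and a constant of size $O(\delta^r/\sigma)$, and both tend to zero. Finally, $|\psi_z-\psi_x|\le C\delta\psi$, so the change of weights is negligible by (2).

**Independent trees.** Write $U=\delta\sum_\tau g(\tau)\tilde\xi(\tau)$, where
$$g(\tau)=\frac\delta\sigma\sum_{\tau'}\psi_x(\tau,\tau')\tilde\xi'(\tau').$$
Each $g(\tau)$ is centred, with second moment $O(1)$ and fourth moment $O(1+\delta^{2-r})$. Moreover, $g(\tau_1)$ and $g(\tau_2)$ are independent unless $|\hat x(\tau_1)-\hat x(\tau_2)|\le2R\delta$. Such pairs have $m_x\otimes m_x$-mass $O(\delta^r)$.

Since $\sum\psi_x^2\,m_x\otimes m_x=\sigma^2$, it follows that
$$\mathbb E\sum m_xg^2\to1,\qquad\operatorname{Var}\sum m_xg^2=O(\delta^r+\delta^2),$$
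$$\mathbb E\Big|\sum m_xg\,\ell_x\Big|^2=O(\delta^r),\qquad\delta^2\,\mathbb E\sum m_xg^4=O(\delta^2+\delta^{4-r}).$$
The last bound tends to zero because $r\le3$.

For any bounded function $f$,
$$\log\mathbb E\exp\Big(i\delta\sum f\tilde\xi\Big)=-\tfrac12\sum m_xf^2+O\Big(\delta\sum m_x|f|^3\Big).$$
Apply this conditionally on $\xi'$, with $f$ a linear combination of $g$ and the coordinates of $\ell_x$. The remainder tends to zero in probability by Cauchy–Schwarz. Using (7), the conditional law of $(U,\delta\sum\ell_x\tilde\xi)$ tends in probability to $\mathcal N(0,1)\otimes\mathcal N(0,F(x))$.

Likewise $\delta\sum\ell_x\tilde\xi'$ tends to $\mathcal N(0,F(x))$, so the three limits are independent. The mean of $W_x$ tends to $-h$ by (7). This proves the first assertion.

**Correlated trees.** Under $P_x$, let $\eta'$ be the shared part of $\xi'$. Replacing it by an independent copy $\eta''$ produces a pair with law $\mu_x\otimes\mu_x$. This changes $W_x$ by a centred variable of variance $O(s)$.

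The original value of $U$ minus its new value is
$$\frac1{\lambda\sigma}\sum\psi_x\;\tilde\xi\otimes(\eta'-\eta'').$$
By (2), its variance is $O(s+1/(\lambda s))$, which tends to zero. Its mean is
$$\frac s\sigma\sum\psi_xM_x=\frac s\sigma\,\mathbb E\Big[\psi(\tau,\tau')\frac{\kappa(x,Y)}{\sqrt{k_x(\tau)k_x(\tau')}}\Big],$$
where $Y\sim\nu$ and $(\tau,\tau')\sim P_Y$. The ratio inside the expectation is bounded and tends to one in probability. The mean is thus $\frac s\sigma(P\psi+o(1))$, which tends to $\sqrt t$. The second assertion follows from the first with $h=0$. ∎

## Appendix C. Additional proofs for Theorem 2

*Proof of Lemma 5.* Put
$$b=\frac{\lambda m_y-a}{\sqrt a},\qquad b'=\frac{\lambda m_y-a'}{\sqrt{a'}},\qquad B=\frac{\lambda sM_y}{\sqrt{a\otimes a'}},$$
and define $\hat b,\hat b',\hat B$ in the same way from $y'$.

Both marginals of $M_y$ equal $m_y$, so Cauchy–Schwarz gives $\|B\|_{\rm op}\le(1+o(1))s$. The two roots of a correlated pair have the same colour, and $\kappa(y,\cdot)$ is nearly constant on a cell. Hence $\|B\|_{\rm HS}^2=(1+o(1))s^2\Phi_d\le1+o(1)$. The same bounds hold for $\hat B$.

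First restrict both counting measures to a finite subset of $\mathcal X_d$. The result is still a Poisson pair. The Charlier polynomials $\mathsf C_j$, defined by
$$(1+\zeta/\sqrt a)^ke^{-\zeta\sqrt a}=\sum_j\mathsf C_j(k)\frac{\zeta^j}{\sqrt{j!}},$$
form an orthonormal basis of $L^2(\mathrm{Poi}(a))$. Multiply these generating functions over the coordinates of $\xi$ and $\xi'$. The expectation of the product under $P_y$ is
$$\mathcal E(\zeta,\zeta')=\exp\big(b^\top\zeta+b'^\top\zeta'+\zeta^\top B\zeta'\big).$$

The monomials $\zeta^j/\sqrt{j!}$ are orthonormal under the standard complex Gaussian law. Since $\|B\|_{\rm op}<1$, the function $\mathcal E$ is square-integrable under that law. The corresponding Charlier series therefore converges in $L^2(\Pi_a\otimes\Pi_{a'})$. It equals the density of $P_y$, because the two have the same generating function.

By Parseval's identity, the sum in the lemma is the Gaussian inner product of $\mathcal E$ with its analogue for $y'$. Integrating first over $\zeta'$ and then over $\zeta$ gives
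$$\sum\frac{P_yP_{y'}}{\Pi_a\otimes\Pi_{a'}}=\frac{\exp\Big(\langle b',\hat b'\rangle+\big\langle\hat b+\hat Bb',\,(1-B\hat B^\top)^{-1}(b+B\hat b')\big\rangle\Big)}{\det(1-B\hat B^\top)}.$$

As the finite subset increases to $\mathcal X_d$, the two densities are martingales. Applying the same identity to each law with itself shows that they are bounded in $L^2$. The identity therefore extends to $\mathcal X_d$.

Since $s\to0$, the logarithm of the right-hand side is
$$\langle b,\hat b\rangle+\langle b',\hat b'\rangle+\operatorname{tr}(B\hat B^\top)+O(s)\big(1+V(a)+V(a')\big).$$
The first two terms are $D(a)$ and $D(a')$. The trace equals $\chi+o(1)$, where $\chi=s^2\sum M_yM_{y'}/(m_y\otimes m_y)$. Finally, $\chi\le1+o(1)$ by the Hilbert–Schmidt bounds. ∎

## References

[1] V. Balasubramanian. Statistical inference, Occam's razor, and statistical mechanics on the space of probability distributions. *Neural Computation* 9 (1997).

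[2] B. Bollobás, S. Janson and O. Riordan. The phase transition in inhomogeneous random graphs. *Random Structures & Algorithms* 31 (2007).

[3] S. Chai and M. Z. Rácz. Efficient graph matching for correlated stochastic block models. *NeurIPS* (2024).

[4] G. Chen, J. Ding, S. Gong and Z. Li. Detecting correlation efficiently in stochastic block models: breaking Otter's threshold in the entire supercritical regime. arXiv:2503.06464.

[5] J. Cheng, Z. Wang and L. Ying. Near-quadratic error-free graph matching above Otter's threshold via approximate local tree correlation testing. arXiv:2611.02281.

[6] J. Ding, H. Du and Z. Li. Low-degree hardness of detection for correlated Erdős–Rényi graphs. arXiv:2311.15931.

[7] J. Ding, Y. Fei and Y. Wang. Efficiently matching random inhomogeneous graphs via degree profiles. *Annals of Statistics* (2025).

[8] J. Ding, Z. Ma, Y. Wu and J. Xu. Efficient random graph matching via degree profiles. *Probability Theory and Related Fields* 179 (2021).

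[9] L. Ganassali, L. Massoulié and M. Lelarge. Correlation detection in trees for planted graph alignment. arXiv:2107.07623.

[10] L. Ganassali, L. Massoulié and G. Semerjian. Statistical limits of correlation detection in trees. arXiv:2209.13723.

[11] D. Huang, A. Jiao, S. Li and Z. Li. Graph matching in random geometric graphs I: efficient algorithms. arXiv:2610.16675.

[12] Z. Li. Computational lower bounds for correlated random graphs via algorithmic contiguity. arXiv:2502.09832.

[13] C. Mao, Y. Wu, J. Xu and S. H. Yu. Random graph matching at Otter's threshold via counting chandeliers. *STOC* (2023).

[14] G. Piccioli, G. Semerjian, G. Sicuro and L. Zdeborová. Aligning random graphs with a sub-tree similarity message-passing algorithm. *Journal of Statistical Mechanics* (2022).

[15] A. W. van der Vaart. *Asymptotic Statistics*. Cambridge University Press (1998).

[16] L. Vassaux. Graph alignment in sparse inhomogeneous models via self-overlap. arXiv:2607.14948.

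[17] L. Yu, J. Xu and X. Lin. The power of $D$-hops in matching power-law graphs. arXiv:2102.12975.
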